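\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\mez}{\frac12}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wc}{\rightharpoonup}
\numberwithin{equation}{section}

\title{A short proof of the inviscid limit for SQG in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Constantin, Ignatova and Nguyen on the
vanishing viscosity limit for SQG in bounded domains. The commutator estimates are
replaced by one differentiation of a finite dimensional Rayleigh quotient.
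\end{abstract}
\maketitle

\section{Introduction}
When viscosity tends to zero, energy bounds provide only weak convergence, and quadratic
terms need not pass to the limit. For the surface quasi-geostrophic (SQG) equation they
do, even in the presence of boundaries. The purpose of this note is to derive this fact
from linear algebra and an integration by parts.

Let $\Omega\subset\Rr^2$ be a bounded open set and let $\Lambda=\sqrt{-\Delta}$ be the
square root of its Dirichlet Laplacian. Functions are real valued, and $(\cdot,\cdot)$
and $\|\cdot\|$ are the scalar product and norm of $L^2(\Omega)$. We consider
\begin{equation}\label{SQG}
\p_t\theta+u\cdot\nabla\theta+\nu\Lambda^s\theta=0,\qquad
u=R_D^\perp\theta:=\nabla^\perp\Lambda^{-1}\theta,
\end{equation}
where $\nabla^\perp=(-\p_2,\p_1)$, $s\in(0,2]$ and $\nu\ge0$.

For $\nu>0$, a \emph{Leray-Hopf solution} with data $\theta_0\in L^2(\Omega)$ is a function
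\[
\theta\in C_w([0,\infty);L^2(\Omega))\cap L^2(0,\infty;D(\Lambda^{\frac s2}))
\]
such that
\begin{equation}\label{weak}
\frac{d}{dt}(\theta,\varphi)=\int_\Omega\theta u\cdot\nabla\varphi\,dx
-\nu(\theta,\Lambda^s\varphi)
\quad\text{in }\mathcal D'(0,\infty),\quad\forall\varphi\in C_c^\infty(\Omega),
\end{equation}
and such that, for a.e.\ $t>0$,
\begin{align}
\|\theta(t)\|^2+2\nu\int_0^t\|\Lambda^{\frac s2}\theta\|^2dr
&\le\|\theta_0\|^2,\label{energy}\\
\|\Lambda^{-\mez}\theta(t)\|^2+2\nu\int_0^t\|\Lambda^{\frac{s-1}2}\theta\|^2dr
&=\|\Lambda^{-\mez}\theta_0\|^2.\label{balance}
\end{align}
This class contains the Leray-Hopf solutions of \cite{CIN}, for which \eqref{weak} is
required for all $\varphi\in D(\Lambda^2)$.\footnote{Weak continuity in time only selects
a representative. By \eqref{weak} and \eqref{energy}, outside one null set of times
$\theta$ is bounded in $L^2(\Omega)$ and its pairings with a countable $L^2$-dense family
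of test functions are Lipschitz. It therefore extends from the remaining times to a weakly
continuous function on $[0,\infty)$.} Their existence in smooth domains is Theorem 1.1 of
that paper.

For $\nu=0$, a \emph{weak solution of inviscid SQG} on $[0,T]$ is a function
$\theta\in L^2(0,T;L^2(\Omega))$ with
\begin{equation}\label{inviscid}
\int_0^T\!\!\int_\Omega\theta\,(\p_t\Phi+u\cdot\nabla\Phi)\,dxdt=0
\quad\forall\Phi\in C_c^\infty(\Omega\times(0,T)).
\end{equation}
Its Hamiltonian is $\|\Lambda^{-\mez}\theta(t)\|^2$. We prove the following.

\begin{theo}\label{main}
Let $s\in(0,2]$ and $T>0$. Let $\theta_n$ be Leray-Hopf solutions of \eqref{SQG} whose
viscosities $\nu_n$ tend to $0$ and whose data are bounded in $L^2(\Omega)$. Suppose that
a subsequence converges weakly in $L^2(0,T;L^2(\Omega))$ to $\theta$. Then $\theta$ is a
weak solution of inviscid SQG on $[0,T]$, it belongs to $C([0,T];D(\Lambda^{-\eps}))$ for
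every $\eps>0$, and its Hamiltonian is constant on $[0,T]$.
\end{theo}

\begin{rema}
The theorem is due to Constantin, Ignatova and H.~Q.~Nguyen. It is Theorem 1.4 in the arXiv
version of \cite{CIN}, where $\p\Omega$ is smooth and the Hamiltonian is shown to be
constant for $s\le1$. The proof below needs neither restriction. On the torus, conservation
of the Hamiltonian in the inviscid limit is known for rougher data \cite{DLP,DY}.
\end{rema}

The argument also gives the weak rigidity stated in \cite{CIN}, and earlier on the torus in
\cite{IV}.

\begin{coro}\label{rigid}
The set of weak solutions of inviscid SQG on $[0,T]$ is sequentially weakly closed in
$L^2(0,T;L^2(\Omega))$.
\end{coro}

The difficulty in both statements is the weak continuity of the nonlinearity in $L^2$, found
by Resnick \cite{Res} in the absence of boundaries. In \cite{CIN} it is deduced from the
commutator representation of \cite{CN} and from two estimates: one for the commutator of
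$\Lambda$ with a multiplier, proved by harmonic extension \cite{CI}, and one for
$[\Lambda,\nabla]$, proved by heat kernel bounds \cite{CN}. The recent work \cite{CIQ}
symmetrizes the kernel of the nonlinearity instead, and also relies on gradient bounds for
the Dirichlet heat kernel.

We use the fact that the nonlinearity, tested against a fixed function, is bounded by the
Hamiltonian (Lemma \ref{key}). This fact is not new. Isett and Ma \cite{IM} proved it
without boundaries by a Littlewood-Paley analysis. In the work closest to this note, Abdo
and Lin \cite[Section 3]{AL} obtained such a bound in smooth bounded domains, in several
steps involving series and integral formulas, and deduced the continuity of the nonlinearity
in $D(\Lambda^{-\mez})$. What we contribute is the proof. It suffices to check the bound at
a function $f$ which is extremal among combinations of finitely many eigenfunctions, and
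there the bound is read off from the first variation in the direction $\Lambda f$. No kernel,
extension or representation formula is involved. We use the inequality only at fixed times,
so the Aubin-Lions lemma and the identification of $D(\Lambda^r)$ with Sobolev spaces are not
needed either.

Section \ref{sec:nonlin} contains the bound on the nonlinearity. Theorem \ref{main} and
Corollary \ref{rigid} are proved in Section \ref{sec:proof}.

\section{Fractional Laplacian and the nonlinearity}\label{sec:nonlin}
We take for granted only that $L^2(\Omega)$ has an orthonormal basis of Dirichlet
eigenfunctions,
\[
w_j\in H^1_0(\Omega)\cap C^\infty(\Omega),\qquad-\Delta w_j=\lambda_jw_j,\qquad
0<\lambda_1\le\lambda_2\le\dots\to\infty.
\]
Let $L^2_m$ be the span of $w_1,\dots,w_m$. For $r\in\Rr$ we set
$\Lambda^rw_j=\lambda_j^{r/2}w_j$, and $D(\Lambda^r)$ is the completion of
$\bigcup_mL^2_m$ in the norm $\|\Lambda^rf\|$. Note that
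$C_c^\infty(\Omega)\subset D(\Lambda^2)\subset D(\Lambda^s)$. Since
$(\nabla w_j,\nabla w_k)=\lambda_j\delta_{jk}$, we have
\begin{equation}\label{isometry}
\|R_D^\perp f\|=\|\nabla\Lambda^{-1}f\|=\|f\|.
\end{equation}
For $\eps>0$, $m\ge1$ and $f\in L^2(\Omega)$,
\begin{equation}\label{compact}
\|\Lambda^{-\eps}f\|^2\le\sum_{j\le m}\lambda_j^{-\eps}(f,w_j)^2+\lambda_m^{-\eps}\|f\|^2,
\end{equation}
so a weakly convergent sequence in $L^2(\Omega)$ converges strongly in $D(\Lambda^{-\eps})$.

Fix $\varphi\in C_c^\infty(\Omega)$. The nonlinearity in \eqref{weak} and the associated
symmetric bilinear form are
\[
Q_\varphi(f)=\int_\Omega fR_D^\perp f\cdot\nabla\varphi\,dx,\qquad
B_\varphi(f,g)=\mez\int_\Omega\big(fR_D^\perp g+gR_D^\perp f\big)\cdot\nabla\varphi\,dx.
\]
By \eqref{isometry},
\begin{equation}\label{trivial}
|B_\varphi(f,g)|\le\|\nabla\varphi\|_{L^\infty}\|f\|\|g\|.
\end{equation}
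In the next statement, matrices are measured in the operator norm.

\begin{lemm}\label{key}
Every $f\in L^2(\Omega)$ satisfies
\begin{equation}\label{bound}
|Q_\varphi(f)|\le\mez\|\nabla^2\varphi\|_{L^\infty}\|\Lambda^{-\mez}f\|^2.
\end{equation}
Consequently, if $f_n\wc f$ in $L^2(\Omega)$, then $Q_\varphi(f_n)\to Q_\varphi(f)$.
\end{lemm}

\begin{proof}
By \eqref{trivial} and density, it is enough to prove \eqref{bound} in each $L^2_m$. The
quotient $Q_\varphi(f)/(\Lambda^{-1}f,f)$ is smooth and homogeneous of degree zero on
$L^2_m\setminus\{0\}$, so it has a maximum and a minimum. Let $\sigma$ be either of them,
attained at $f$. The first variation vanishes, that is,
$B_\varphi(f,g)=\sigma(\Lambda^{-1}f,g)$ for all $g\in L^2_m$. The choice
$g=\Lambda f\in L^2_m$ gives
\begin{equation}\label{variation}
B_\varphi(f,\Lambda f)=\sigma\|f\|^2.
\end{equation}
The left-hand side can be computed by calculus. Put $\psi=\Lambda^{-1}f$ and
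$v=-\nabla^\perp\varphi$, so that $\Lambda f=-\Delta\psi$ and
$\nabla^\perp h\cdot\nabla\varphi=v\cdot\nabla h$ for any $h$. The functions $f$ and $\psi$
are smooth in $\Omega$ and $v$ has compact support. Integrating by parts,
\begin{equation}\label{local}
\begin{aligned}
2B_\varphi(f,\Lambda f)
&=\int_\Omega\big(f\,v\cdot\nabla f-\Delta\psi\,v\cdot\nabla\psi\big)dx\\
&=\mez\int_\Omega v\cdot\nabla\big(f^2+|\nabla\psi|^2\big)dx
+\sum_{i,j=1}^2\int_\Omega\p_iv_j\,\p_i\psi\,\p_j\psi\,dx.
\end{aligned}
\end{equation}
The first term in the last line is zero because $\nabla\cdot v=0$. The second is at most
$\|\nabla^2\varphi\|_{L^\infty}\|f\|^2$ in absolute value, by \eqref{isometry}. Thus
\eqref{variation} yields $|\sigma|\le\mez\|\nabla^2\varphi\|_{L^\infty}$, which proves
\eqref{bound}.

Now let $f_n\wc f$ be any weakly convergent sequence in $L^2(\Omega)$, and write
\begin{equation}\label{split}
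Q_\varphi(f_n)-Q_\varphi(f)=Q_\varphi(f_n-f)+2B_\varphi(f,f_n-f).
\end{equation}
The first term on the right tends to $0$ by \eqref{bound} and \eqref{compact}. So does the
second, because $B_\varphi(f,\cdot)$ is a bounded linear functional on $L^2(\Omega)$.
\end{proof}

\begin{rema}
Both ingredients have classical sources. Testing on an eigenvector is the usual way to control
a symmetric matrix $S$ by $AS+SA$ when $A$ is positive definite; see \cite[Chapter 1]{Bha}
and \cite{HA}. Here $A$ corresponds to $\Lambda$ and $S$ to $B_\varphi$. The integration by
parts in \eqref{local} is the one that expresses the vorticity flux of a planar
incompressible flow through its Reynolds stress.
\end{rema}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We relabel the subsequence as $\theta_n$ and let $M$ bound the $L^2$ norms of the data. By
\eqref{energy} and weak continuity in time,
\begin{equation}\label{uniform}
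\sup_{t\ge0}\|\theta_n(t)\|\le M,\qquad
2\nu_n\int_0^\infty\|\Lambda^{\frac s2}\theta_n\|^2dt\le M^2.
\end{equation}

We first show that $\theta_n$ converges weakly at each time. For
$\varphi\in C_c^\infty(\Omega)$, the functions $t\mapsto(\theta_n(t),\varphi)$ are bounded
and Lipschitz uniformly in $n$, by \eqref{weak}, \eqref{trivial} and \eqref{uniform}. They
converge weakly in $L^2(0,T)$ to $(\theta,\varphi)$, and hence uniformly on $[0,T]$ by the
Arzel\`a-Ascoli theorem. By \eqref{uniform} and density, the uniform convergence extends to
every $\varphi\in L^2(\Omega)$. Therefore, after $\theta$ is modified on a null set of times,
it belongs to $C_w([0,T];L^2(\Omega))$ and
\begin{equation}\label{pointwise}
\theta_n(t)\wc\theta(t)\quad\text{in }L^2(\Omega)\quad\text{for every }t\in[0,T].
\end{equation}
In view of \eqref{compact}, $\theta\in C([0,T];D(\Lambda^{-\eps}))$ for every $\eps>0$.

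Next we pass to the limit in the equation. For $\varphi\in C_c^\infty(\Omega)$ and
$\phi\in C_c^\infty((0,T))$, \eqref{weak} reads
\[
\int_0^T\big[(\theta_n,\varphi)\phi'+Q_\varphi(\theta_n)\phi\big]dt
=\nu_n\int_0^T(\theta_n,\Lambda^s\varphi)\phi\,dt.
\]
The right-hand side is $O(\nu_n)$. The integrand on the left is uniformly bounded, and by
\eqref{pointwise} and Lemma \ref{key} it converges at every $t$ to
$(\theta,\varphi)\phi'+Q_\varphi(\theta)\phi$. Dominated convergence gives \eqref{inviscid}
for $\Phi=\varphi(x)\phi(t)$. Finite sums of such products approximate any
$\Phi\in C_c^\infty(\Omega\times(0,T))$ in the $C^1$ norm, and $\theta$ and $\theta u$ are
integrable. Hence \eqref{inviscid} holds for all $\Phi$.

It remains to consider the Hamiltonian. The left-hand side of \eqref{balance} is continuous
in time, so the balance holds for all $t\ge0$. Since $s\le2$,
\[
\|\Lambda^{\frac{s-1}2}\theta_n\|^2
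=(\Lambda^{\frac s2-1}\theta_n,\Lambda^{\frac s2}\theta_n)
\le\lambda_1^{\frac{s-2}4}M\|\Lambda^{\frac s2}\theta_n\|.
\]
The Cauchy-Schwarz inequality in time and \eqref{uniform} then give, for $t\in[0,T]$,
\[
0\le\|\Lambda^{-\mez}\theta_n(0)\|^2-\|\Lambda^{-\mez}\theta_n(t)\|^2
=2\nu_n\int_0^t\|\Lambda^{\frac{s-1}2}\theta_n\|^2dr
\le\lambda_1^{\frac{s-2}4}M^2\sqrt{2\nu_nT}.
\]
Letting $n\to\infty$ and using \eqref{pointwise} and \eqref{compact}, we obtain
$\|\Lambda^{-\mez}\theta(t)\|=\|\Lambda^{-\mez}\theta(0)\|$. This proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{rigid}]
Let $\theta_n$ satisfy \eqref{inviscid} and converge weakly to $\theta$ in
$L^2(0,T;L^2(\Omega))$. For $\varphi\in C_c^\infty(\Omega)$ we have
$\frac d{dt}(\theta_n,\varphi)=Q_\varphi(\theta_n)$. By \eqref{trivial}, the functions
$(\theta_n,\varphi)$ are bounded in $W^{1,1}(0,T)$, which embeds compactly in $L^2(0,T)$.
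Thus $(\theta_n,\varphi)\to(\theta,\varphi)$ in $L^2(0,T)$, and by density this holds for all
$\varphi\in L^2(\Omega)$. Integrating \eqref{compact} in time shows that $\theta_n\to\theta$
in $L^2(0,T;D(\Lambda^{-\mez}))$. It follows from \eqref{split}, \eqref{bound} and the weak
convergence that
\[
\int_0^TQ_\varphi(\theta_n)\phi\,dt\to\int_0^TQ_\varphi(\theta)\phi\,dt
\quad\forall\varphi\in C_c^\infty(\Omega),\ \phi\in C_c^\infty((0,T)).
\]
So $\theta$ satisfies \eqref{inviscid} for products and, as above, for all test functions.
\end{proof}

\end{document}
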